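\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=25mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\const}{\mathop{\rm const}\nolimits}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
{\theoremstyle{definition}
\newtheorem{note}{Note}
}

\begin{document}

\par\noindent{\LARGE\bf
A Short Proof of the Group Classification\\ of Schr\"odinger Equations with Potentials\\ and Modular Nonlinearities
\par}

{\vspace{6mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
Popovych, Kunzinger and Eshraghi found all point transformations between the equations
$i\psi_t+\psi_{xx}+f(|\psi|)\psi+V(t,x)\psi=0$ with complex-valued $f$ and~$V$,
and classified their Lie symmetries.
We give a short self-contained proof of both parts of this result.
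Two test perturbations show that admissible transformations preserve fibers.
A single chain-rule identity then yields the equivalence groups and the classifying condition.
The classification lists follow by comparing coefficients of powers of~$x$.
The proof needs no general prolongation formulas, no subalgebra analysis of $\mathrm{sl}(2,\mathbb R)$
and no auxiliary classification lists.
}\par\vspace{2mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

When a model contains undetermined functions, one wants to know which choices of these functions give the same equation
in different variables and which choices give unusually many symmetries.
These are the problems of admissible transformations and of group classification~\cite{Ovs,PKE}.
Their answers often fit into a small table, while their solutions pass through large overdetermined systems
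and many cases. Such solutions are hard to print in full and hard to check.

We consider the class~$\mathscr V$ of nonlinear Schr\"odinger equations
\begin{equation}\label{V}
i\psi_t+\psi_{xx}+f(\rho)\psi+V(t,x)\psi=0,\qquad \rho=|\psi|,\quad f_\rho\ne0,
\end{equation}
where the nonlinearity $f$ and the potential~$V$ are complex-valued.
The main result of Popovych, Kunzinger and Eshraghi \cite[Section~6, Theorems~6--11]{PKE} solves both problems for~$\mathscr V$.
It says that $\mathscr V$ is a union of normalized subclasses, with general, logarithmic and power nonlinearities,
which are not connected by point transformations. It also gives their equivalence groups and all their Lie symmetry extensions.

Our purpose is to prove this result in a simpler way and with no extra restrictions on $f$ or~$V$.
We use only calculus, local solvability of ordinary differential equations and Lie's invariance criterion.
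The remaining topics of~\cite{PKE}, such as strong normalization and the cubic equation in two space dimensions, are not discussed.

Section~\ref{SecDefs} fixes the terminology, and Section~\ref{SecKnown} compares our argument with the earlier ones.
Transformations and symmetry operators are found in Section~\ref{SecTrans}.
The main result is stated and proved in Section~\ref{SecClass} as Theorems~\ref{ThmV}, \ref{ThmGenLog} and~\ref{ThmPower}.

\section{Point transformations and normalized classes}\label{SecDefs}

As in~\cite{PKE}, the setting is local and functions are real analytic.
The variables $t$ and~$x$ range over intervals, and $\psi$ ranges over a disc not containing~$0$.
These domains may be shrunk at any step.
Analyticity ensures that an identity valid on an open subset is valid throughout.

A point transformation of $(t,x,\psi)$ \emph{connects} two second-order equations if its prolongation maps the manifold of the first
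in the space of 2-jets to that of the second.
In other words, if a function satisfies the first equation at a point and its graph is mapped to a graph,
then the new function satisfies the second equation at the image point.
The equations are then called \emph{equivalent}.
A transformation connecting two equations of a class, taken together with these equations, is an \emph{admissible transformation} of the class.

We regard $S=f+V$ as the arbitrary element, so that an additive constant may be assigned to either summand.
The \emph{equivalence group} $G^\sim$ of a class consists of the point transformations of $(t,x,\psi,S)$
that project to $(t,x,\psi)$ and map every equation of the class into the class.
The class is \emph{normalized} if $G^\sim$ induces all its admissible transformations.

The maximal Lie invariance algebra of an equation $\mathcal E=0$ is denoted by~$A$.
By Lie's criterion~\cite{Olver,Ovs}, a vector field~$Q$ belongs to~$A$ iff $Q_{(2)}\mathcal E$ vanishes on the manifold $\mathcal E=0$.
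Here the prolongation~$Q_{(2)}$ is the velocity at $s=0$ of the prolongations of any family of point transformations
that equals the identity at $s=0$ and has velocity~$Q$ there.
For fixed~$f$, the \emph{kernel}~$A^\cap$ is the intersection of the algebras~$A$ over all potentials.
An equation with $A\ne A^\cap$ is said to have a \emph{Lie symmetry extension}.

\section{Schr\"odinger equations with potentials: known proofs}\label{SecKnown}

Transformations and symmetries of cubic Schr\"odinger equations with variable coefficients were studied by Gagnon and Winternitz~\cite{GW}.
Arbitrary powers were treated by Popovych, Ivanova and Eshraghi~\cite{PIE}, and the whole class~$\mathscr V$ in~\cite{PKE}.
Later papers develop the algebraic method for linear equations~\cite{KBP} and for several space variables~\cite{KP}.
The latter refers to~\cite{PKE} for space dimension one, and we know of no simpler published proof in this dimension.

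The argument of~\cite{PKE} descends through three nested normalized classes.
It starts from two lemmas of~\cite{PKI} on systems of evolution equations, which extend results of Kingston and Sophocleous~\cite{KS}.
(In~\cite{KP} the corresponding step is done by expressing old derivatives through new ones for a general point transformation.)
The three types of nonlinearity are then classified one at a time.
For the hardest type, that of powers, the details are in~\cite{PIE}.
There the $x$-free and the stationary potentials are treated as two further classes, each with its own equivalence group.
The first is handled by means of the subalgebras of $\mathrm{sl}(2,\mathbb R)$.
The second leads to twenty cases, which are afterwards matched with the final list;
as noted there, some of them can be skipped once the first class is done.

We keep several ideas from these works.
The invariant $\rho f_{\rho\rho}/f_\rho$ and the partition of~$\mathscr V$ come from~\cite{PKE}.
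Straightening a symmetry operator, and reading the classifying condition at a fixed time as an ordinary differential equation for~$V$,
are used in~\cite{PIE}; see also~\cite{NP}.
The exponential and tangent changes of time are the lens transformations, which go back to Niederer~\cite{Niederer}
and also appear in~\cite{Carles,PIE}.
Lemma~\ref{LemFiber} is an elementary use of the classical principle that the symbol of an equation is invariant;
see, e.g.,~\cite{McMillan} for parabolic equations.

The simplification consists of three changes.
First, the lemmas on evolution systems are replaced by substituting two explicit functions into the linearized equation.
Second, all the equivalence groups are read off from the single relation~\eqref{Gamma},
and the symmetry conditions come from the same identity as the transformations.
Third, the classification of $x$-free potentials is dropped altogether.
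All special cases for powers are obtained from the one family $cx^{-2}+vx^2+iw$ with constant coefficients,
by an argument that does not distinguish the critical exponent.

\section{Transformations of $\boldsymbol{(1+1)}$-dimensional\\ nonlinear Schr\"odinger equations}\label{SecTrans}

The first step depends only on the leading terms of the equation.

\begin{lemma}\label{LemFiber}
Let the point transformation $\tilde t=T$, $\tilde x=Y$, $\tilde\psi=\Phi$ connect two equations of the form
$i\psi_t+\psi_{xx}+F(t,x,\psi,\psi^*,\psi_x,\psi_x^*)=0$. Then
\[
T=T(t),\qquad Y=\varepsilon|T_t|^{1/2}x+X(t),\qquad \varepsilon=\pm1,
\]
and $\Phi$ is holomorphic in~$\psi$ if $T_t>0$ and antiholomorphic in~$\psi$ if $T_t<0$.
\end{lemma}

\begin{proof}
Fix a point $P=(t_0,x_0,\psi_0)$.
Take a function~$\psi$ that satisfies the first equation at $(t_0,x_0)$ and whose graph passes through~$P$
and is mapped to the graph of a function~$\tilde\psi$.
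The last requirement is a transversality condition, which holds for a nonempty open set of values of $(\psi_t,\psi_x)$ at~$P$.
All these values can occur, since the equation only prescribes~$\psi_{xx}$.
Both $(t,x)$ and $(\tilde t,\tilde x)$ are coordinates on the graph of~$\psi$.

For a function~$h$ and small real~$s$, let $\tilde\psi+s\tilde h+O(s^2)$ be the image of $\psi+sh$.
Differentiating in~$s$ the relation that defines this image, we get
\[
\tilde h=L(h),\qquad L=\Phi'-\tilde\psi_{\tilde t}\,T'-\tilde\psi_{\tilde x}\,Y',
\]
where the prime denotes the real differential with respect to~$\psi$.
The real-linear map $L\colon\mathbb C\to\mathbb C$ is injective.
Indeed, $L(z)=0$ means that the image of the vertical vector~$z$ is tangent to the new graph.
Then $z$ is tangent to the old graph, so $z=0$.

Suppose that $h=h_x=ih_t+h_{xx}=0$ at~$P$.
Then the graph of every $\psi+sh$ passes through~$P$, and $\psi+sh$ satisfies the first equation there.
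So its image satisfies the second equation at the image of~$P$.
Differentiating in~$s$ and using $\tilde h=0$ at~$P$, we see that, at~$P$,
\begin{equation}\label{Lin}
i\tilde h_{\tilde t}+\tilde h_{\tilde x\tilde x}=0\qquad\mbox{provided that}\qquad \tilde h_{\tilde x}=0.
\end{equation}

First take $h=(t-t_0)^2$.
The first derivatives of $\tilde h=(t-t_0)^2L(1)$ vanish at~$P$, and \eqref{Lin} reads $2(\p t/\p\tilde x)^2L(1)=0$.
Thus $\p t/\p\tilde x=0$ on the graph at~$P$ or, equivalently, $\p\tilde t/\p x=T_x+T'(\psi_x)=0$.
Since $\psi_x$ runs through an open set and $P$ is arbitrary, $T=T(t)$.

Now $\p_{\tilde x}=(D_xY)^{-1}\p_x$ and $\p_{\tilde t}=T_t^{-1}(\p_t-(D_tY)\p_{\tilde x})$ on the graph,
where $D_t$ and~$D_x$ are the total derivatives.
Take $h=z\bigl(i(t-t_0)+\frac12(x-x_0)^2\bigr)$ with $z\in\mathbb C$.
At~$P$ we have $\tilde h_{\tilde x}=0$, $\tilde h_{\tilde t}=L(iz)/T_t$ and $\tilde h_{\tilde x\tilde x}=L(z)/(D_xY)^2$.
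Hence \eqref{Lin} reads
\[
L(iz)=i\delta L(z),\qquad \delta=T_t/(D_xY)^2.
\]
Applying this twice gives $\delta^2=1$, i.e., $(Y_x+Y'(\psi_x))^2=|T_t|$.
Varying~$\psi_x$, we obtain $Y'=0$ and $Y_x^2=|T_t|$.
Therefore $L=\Phi'$, and this map is complex-linear or antilinear according to the sign~$\delta$ of~$T_t$.
\end{proof}

Consider next the class~$\mathscr S\supset\mathscr V$ of the equations
\[
\mathcal E:=i\psi_t+\psi_{xx}+S(t,x,\rho)\psi=0,\qquad S_\rho\ne0.
\]
It is preserved by the time reflection $I_t\colon(t,x,\psi,S)\mapsto(-t,x,\psi^*,S^*)$.
We write $\{T,t\}=T_{ttt}/T_t-\frac32(T_{tt}/T_t)^2$ for the Schwarzian derivative.

\begin{theorem}\label{ThmS}
Up to composition with~$I_t$, the transformations connecting equations from~$\mathscr S$ are exactly
\begin{equation}\label{Trans}
\begin{split}
&\tilde t=T,\qquad \tilde x=\varepsilon\sqrt{T_t}\,x+X,\qquad \tilde\psi=e^{\Theta+i\Omega}\psi,\qquad T_t\tilde S=S+K,\\
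&\Omega=\frac{T_{tt}}{8T_t}x^2+\frac{\varepsilon X_t}{2\sqrt{T_t}}x+\Psi,\\
&K=\frac18\{T,t\}x^2+\frac\varepsilon2\sqrt{T_t}\left(\frac{X_t}{T_t}\right)_{\!t}x+\Psi_t-\frac{X_t^2}{4T_t}-i\Theta_t-\frac{iT_{tt}}{4T_t}.
\end{split}
\end{equation}
Here $T$, $X$, $\Theta$ and $\Psi$ are arbitrary real-valued functions of~$t$ with $T_t>0$, and $\varepsilon=\pm1$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{LemFiber}, and use $I_t$ to make $T_t>0$.
Put $k=Y_t/Y_x=T_{tt}x/(2T_t)+\varepsilon X_t/\sqrt{T_t}$.
Then $T_t(i\p_{\tilde t}+\p_{\tilde x}^2)=i\p_t+\p_x^2-ik\p_x$, and so
\begin{equation}\label{Chain}
\begin{split}
T_t(i\tilde\psi_{\tilde t}+\tilde\psi_{\tilde x\tilde x})={}&\Phi_\psi(i\psi_t+\psi_{xx})
+\Phi_{\psi\psi}\psi_x^2+(2\Phi_{x\psi}-ik\Phi_\psi)\psi_x\\
&+i\Phi_t+\Phi_{xx}-ik\Phi_x.
\end{split}
\end{equation}
After both equations are substituted, the coefficients of $\psi_x^2$ and $\psi_x$ must vanish.
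Since $\Phi_\psi\ne0$ and $k=2\Omega_x$, this means that $\Phi=e^{\Theta+i\Omega}(\psi+b)$ for some $\Theta(t)$, $\Psi(t)$ and $b(t,x)$.

To see that $b=0$, put $F=S\psi$. What remains of~\eqref{Chain} has the form
\[
T_t\,\tilde S\bigl(\tilde t,\tilde x,e^\Theta|\psi+b|\bigr)\,(\psi+b)=F+c_1(t,x)\psi+c_0(t,x).
\]
The operator $(\psi+b)\p_\psi-(\psi+b)^*\p_{\psi^*}-1$ annihilates the left-hand side,
and $\psi\p_\psi-\psi^*\p_{\psi^*}-1$ annihilates~$F$.
Hence $b^*F_{\psi^*}=b(F_\psi+c_1)-c_0$.
On an arc $|\psi|=\const$ the function $F_\psi=S+\frac12\rho S_\rho$ is constant,
whereas $F_{\psi^*}=\psi^2S_\rho/(2\rho)$ is not. Thus $b=0$.

For $\Phi=e^{\Theta+i\Omega}\psi$, the second line of~\eqref{Chain} equals
$-(\Omega_t-\Omega_x^2-i\Theta_t-i\Omega_{xx})\Phi=-K\Phi$.
Therefore, for any $S$ and~$\tilde S$,
\begin{equation}\label{Identity}
T_t(i\tilde\psi_{\tilde t}+\tilde\psi_{\tilde x\tilde x}+\tilde S\tilde\psi)
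=e^{\Theta+i\Omega}\bigl(\mathcal E+(T_t\tilde S-S-K)\psi\bigr).
\end{equation}
So the two equations are connected iff $T_t\tilde S=S+K$.
\end{proof}

Following~\cite{PKE}, we use the operators
\begin{gather*}
M=i(\psi\p_\psi-\psi^*\p_{\psi^*}),\qquad I=\psi\p_\psi+\psi^*\p_{\psi^*},\\
D(\tau)=\tau\p_t+\tfrac12\tau_tx\p_x+\tfrac18\tau_{tt}x^2M,\qquad G(\chi)=\chi\p_x+\tfrac12\chi_txM.
\end{gather*}

\begin{corollary}\label{CorQ}
For an equation from~$\mathscr S$, the algebra~$A$ consists of the operators $Q=D(\tau)+G(\chi)+\lambda M+\zeta I$,
where $\tau$, $\chi$, $\lambda$ and $\zeta$ are real-valued functions of~$t$ such that
\begin{equation}\label{CS}
\tau S_t+\bigl(\tfrac12\tau_tx+\chi\bigr)S_x+\zeta\rho S_\rho+\tau_tS
=\tfrac18\tau_{ttt}x^2+\tfrac12\chi_{tt}x+\lambda_t-i\zeta_t-\tfrac i4\tau_{tt}.
\end{equation}
\end{corollary}

\begin{proof}
The flow of $Q\in A$ consists of transformations~\eqref{Trans} with $\varepsilon=1$.
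So $Q$ has the stated form, with $\tau$, $\chi$, $\lambda$, $\zeta$ the initial velocities of $T$, $X$, $\Psi$, $\Theta$.
Any operator of this form is the initial velocity of the family~\eqref{Trans} with
$\varepsilon=1$ and $(T,X,\Psi,\Theta)=(t+s\tau,s\chi,s\lambda,s\zeta)$.
Write~\eqref{Identity} for this family with $\tilde S=S(\tilde t,\tilde x,\tilde\rho)$, and differentiate at $s=0$.
On the manifold $\mathcal E=0$ this gives
$Q_{(2)}\mathcal E=\psi\,\p_s\bigl(T_tS(\tilde t,\tilde x,\tilde\rho)-K\bigr)\big|_{s=0}$,
which vanishes iff \eqref{CS} holds.
\end{proof}

\section{Group classification of equations with potentials\\ and modular nonlinearities}\label{SecClass}

\subsection{Admissible transformations and equivalence groups}

For an equation~\eqref{V} put
\[
g=\rho f_\rho,\qquad \Gamma=\rho g_\rho/g=1+\rho f_{\rho\rho}/f_\rho.
\]
For $\gamma\in\mathbb R$, let $\mathscr P_\gamma$ be the subclass with $\Gamma\equiv\gamma$.
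Let $\mathscr V'$ be the subclass in which $\Gamma$ is not a real constant.
Moving a constant into~$V$, we have $f=\sigma\ln\rho$ in~$\mathscr P_0$ and $f=\sigma\rho^\gamma$ in~$\mathscr P_\gamma$ for $\gamma\ne0$,
where $\sigma=\sigma_1+i\sigma_2\ne0$.
We call $\mathscr V'$, $\mathscr P_0$ and $\mathscr P_\gamma$ with $\gamma\ne0$ the general, logarithmic and power cases.
In the power case we set $\gamma'=1/\gamma-1/4$.

\begin{theorem}\label{ThmV}
The subclasses $\mathscr V'$ and $\mathscr P_\gamma$, $\gamma\in\mathbb R$, are normalized,
and no point transformation connects equations from two different subclasses.
Their equivalence groups are generated by~$I_t$ and the transformations~\eqref{Trans} with
\[
\begin{array}{@{}ll}
T_{tt}=\Theta_t=0&\mbox{in the general case},\\[.5ex]
T_{tt}=0&\mbox{in the logarithmic case},\\[.5ex]
e^\Theta=\varkappa T_t^{-1/\gamma},\ \varkappa=\const>0,\quad&\mbox{in the power case}.
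\end{array}
\]
The class~$\mathscr V$ has the same equivalence group as~$\mathscr V'$ and is not normalized.
\end{theorem}

\begin{proof}
The reflection $I_t$ preserves each subclass.
A transformation~\eqref{Trans} applied to~\eqref{V} gives $\tilde\rho\tilde S_{\tilde\rho}=g(e^{-\Theta}\tilde\rho)/T_t$.
The new equation belongs to~$\mathscr V$ iff this expression does not depend on~$t$ for fixed~$\tilde\rho$, i.e., iff
\begin{equation}\label{Gamma}
\Gamma(\rho)\,\Theta_t+T_{tt}/T_t=0.
\end{equation}
The same expression shows that $\tilde\Gamma(\tilde\rho)=\Gamma(\rho)$, so the subclass does not change.
If $\Gamma$ is not a real constant, then \eqref{Gamma} means $\Theta_t=T_{tt}=0$.
If $\Gamma\equiv\gamma$, it means $T_te^{\gamma\Theta}=\const$.
In each subclass the condition is the same for all equations, which is the normalization property.
The transformations that satisfy~\eqref{Gamma} for every~$f$ are those with $\Theta_t=T_{tt}=0$,
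and they do not exhaust the admissible transformations of any~$\mathscr P_\gamma$.
\end{proof}

In terms of the potential, these transformations act by
\begin{equation}\label{TransV}
T_t\tilde V=V+\frac18\{T,t\}x^2+\frac\varepsilon2\sqrt{T_t}\left(\frac{X_t}{T_t}\right)_{\!t}x+\Psi_t-\frac{X_t^2}{4T_t}+N(t).
\end{equation}
Similarly, differentiation of~\eqref{CS} with respect to~$\rho$ gives $\Gamma\zeta+\tau_t=0$,
and the rest of~\eqref{CS} is the \emph{classifying condition}
\begin{equation}\label{C}
\tau V_t+\bigl(\tfrac12\tau_tx+\chi\bigr)V_x+\tau_tV=\tfrac18\tau_{ttt}x^2+\tfrac12\chi_{tt}x+\lambda_t+R(t).
\end{equation}
The three cases differ only in the following data:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{@{}l|l|l|l|l}
\mbox{case}&\mbox{new nonlinearity}&N&\Gamma\zeta+\tau_t=0&R\\ \hline
\mbox{general}&\tilde f(\tilde\rho)=f(\rho)/T_t&0&\tau_t=\zeta=0&0\\
\mbox{logarithmic}&\tilde\sigma=\sigma/T_t&-i\Theta_t-\sigma\Theta&\tau_t=0&-i\zeta_t-\sigma\zeta\\
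\mbox{power}&\tilde\sigma=\sigma/\varkappa^\gamma&i\gamma'T_{tt}/T_t&\zeta=-\tau_t/\gamma&i\gamma'\tau_{tt}
\end{array}
\]
Below, parameters of a transformation that are not mentioned take the values $T=t$, $X=\Psi=0$, $\varepsilon=1$,
with $\varkappa=1$ in the power case and $\Theta=0$ otherwise.

Condition~\eqref{C} holds for all~$V$ iff $\tau=\chi=0$ and $\lambda_t+R=0$.
Thus, for every~$V$, the elements of~$A$ with $\tau=\chi=0$ form the kernel.
In the general and power cases $A^\cap=\langle M\rangle$.
In the logarithmic case $A^\cap=\langle M,I'\rangle$,
where $I'=e^{-\sigma_2t}(\sigma_2I-\sigma_1M)$ if $\sigma_2\ne0$ and $I'=I+\sigma_1tM$ if $\sigma_2=0$.

\subsection{Reductions common to all nonlinearities}

Put $p=1$ in the logarithmic case and $p=0$ otherwise.
We call~$V$ \emph{quadratic} if $\Re V$ and $\Im V$ are polynomials in~$x$ of degrees at most~$2$ and~$p$, respectively.
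For such~$V$, let $v(t)$ be the coefficient of~$x^2$ in $\Re V$ and $w(t)$ the coefficient of~$x^p$ in $\Im V$.
Let $\chi^1$ and $\chi^2$ be independent solutions of $\chi_{tt}=4v\chi$.
In the logarithmic case we also put
\[
G'(\chi)=G(\chi)+\zeta I+\sigma_1\Bigl(\int\zeta\,dt\Bigr)M,\qquad \zeta=-e^{-\sigma_2t}\int e^{\sigma_2t}w\chi\,dt.
\]

\begin{lemma}\label{LemQuad}
If $V$ is not quadratic, every $Q\in A$ with $\tau=0$ belongs to~$A^\cap$.
A quadratic potential can be transformed, without changing $f$, $v$ or~$w$, to
\begin{equation}\label{Normal}
V=v(t)x^2+iw(t)x^p.
\end{equation}
For~\eqref{Normal}, the operators from~$A$ with $\tau=0$ are spanned by $A^\cap$, $G(\chi^1)$ and $G(\chi^2)$,
with $G'$ in place of~$G$ in the logarithmic case.
\end{lemma}

\begin{proof}
For $\tau=0$, condition~\eqref{C} reads $\chi V_x=\frac12\chi_{tt}x+\lambda_t+R$, and $R=0$ if $p=0$.
So $\chi\ne0$ forces $V$ to be quadratic.
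For~\eqref{Normal} this condition splits into $\chi_{tt}=4v\chi$ and $ipw\chi=\lambda_t+R$, which gives the last claim.

Let $V$ be quadratic, and let $u(t)$ be the coefficient of~$x$ in $\Re V$.
By~\eqref{TransV}, the shift $\tilde x=x+X$ keeps $v$ and~$w$ and replaces $u$ by $u-2vX+\frac12X_{tt}$.
Choose~$X$ so that this vanishes.
If $p=1$, choose~$\Theta$ so that $\Theta_t+\sigma_2\Theta$ equals the $x$-free term of the new $\Im V$; this removes that term.
Finally, remove the $x$-free term of $\Re V$ by a choice of~$\Psi$.
\end{proof}

Let $d$ be the dimension of the space of functions~$\tau$ that occur in operators from~$A$.

\begin{lemma}\label{LemStat}
If $d>0$, the equation is equivalent to one with $V=V(x)$.
\end{lemma}

\begin{proof}
On a smaller domain there is $Q\in A$ with $\tau>0$.
We apply three transformations. After each of them the image of~$Q$ is again a symmetry operator,
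and we keep the letters $\tau$, $\chi$, $\lambda$, $\zeta$ for its parameters.
The transformation with $T_t=1/\tau$ makes $\tau=1$; it is admissible because $\tau$ is constant outside the power case.
The one with $X_t=-\chi$ then makes $\chi=0$.
The one with $\Psi_t=-\lambda$ and $\Theta_t=-\zeta$ makes $\lambda=\zeta=0$;
it is admissible because by now $\zeta=0$ outside the logarithmic case.
Thus $Q=\p_t$, and \eqref{C} says that $V_t=0$.
\end{proof}

\begin{lemma}\label{LemInv}
The number~$d$ and the property of~$V$ being quadratic are preserved by admissible transformations.
If two equivalent equations have $d=1$ and potentials~\eqref{Normal} with constant coefficients,
then $T_{tt}=0$ and $\tilde v=v/T_t^2$. In the power case, also $\tilde w=w/T_t$.
\end{lemma}

\begin{proof}
The first claim follows from $\tilde\tau(T)=T_t\tau$ and from~\eqref{TransV}.
In the second, both equations admit~$\p_t$, so all their functions~$\tau$ are constant. Hence $T_t$ is constant.
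It remains to compare coefficients in~\eqref{TransV} and to note that $I_t$ maps $(v,w)$ to $(v,-w)$.
\end{proof}

\subsection{General and logarithmic nonlinearities}

Case~$m.n$ means row~$n$ of Table~$m$.
The tables list the operators that complete a basis of~$A^\cap$ to a basis of~$A$.
The function $V(x)$ is complex-valued, and all the other parameters are real.

\begin{theorem}\label{ThmGenLog}
An equation from~$\mathscr V'$ (resp.\ $\mathscr P_0$) has a Lie symmetry extension iff
it is equivalent to an equation from the same subclass with a potential from Table~1 (resp.\ Table~2).
The listed algebras are maximal, and different rows are inequivalent.
\end{theorem}

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{minipage}[t]{0.46\textwidth}\centering
Table 1. General nonlinearity.\\[1ex]
\begin{tabular}{|r|c|l|}\hline
N&$V$&Extension of $\langle M\rangle$\\ \hline
1&$V(x)$&$\p_t$\\
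2&$v(t)x^2+iw(t)$&$G(\chi^1),\ G(\chi^2)$\\
3&$0$ or $i$&$\p_t,\ G(1),\ G(t)$\\
4&$x^2+i\nu$&$\p_t,\ G(e^{-2t}),\ G(e^{2t})$\\
5&$-x^2+i\nu$&$\p_t,\ G(\cos2t),\ G(\sin2t)$\\ \hline
\end{tabular}
\end{minipage}\hfill
\begin{minipage}[t]{0.52\textwidth}\centering
Table 2. Logarithmic nonlinearity.\\[1ex]
\begin{tabular}{|r|c|l|}\hline
N&$V$&Extension of $\langle M,I'\rangle$\\ \hline
1&$V(x)$&$\p_t$\\
2&$v(t)x^2+iw(t)x$&$G'(\chi^1),\ G'(\chi^2)$\\
3&$i\nu x$&$\p_t,\ G'(1),\ G'(t)$\\
4&$\mu^2x^2+i\nu x$&$\p_t,\ G'(e^{-2\mu t}),\ G'(e^{2\mu t})$\\
5&$-\mu^2x^2+i\nu x$&$\p_t,\ G'(\cos2\mu t),\ G'(\sin2\mu t)$\\ \hline
\end{tabular}
\end{minipage}\\[2ex]
In row~1, $V$ is not quadratic. In row~2, $(v_t,w_t)\not\equiv(0,0)$. In Table~2, $\mu>0$ and $\nu\ge0$.
\end{center}

\begin{proof}
Here $\tau$ is constant, so $d\le1$.
If $V$ is not quadratic, Lemma~\ref{LemQuad} shows that an extension occurs iff $d=1$, and Lemma~\ref{LemStat} gives row~1.

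Otherwise we take $V$ in the form~\eqref{Normal}.
The coefficients of~$x^2$ in the real part of~\eqref{C} and of~$x^p$ in its imaginary part give $\tau v_t=\tau w_t=0$.
So either $d=0$, and Lemma~\ref{LemQuad} gives row~2, or $v$ and~$w$ are constant and $\p_t$ is added.
The possibilities $v=0$, $v>0$ and $v<0$ are rows 3, 4 and~5.
In Table~1 the constants are normalized by the scaling $T=at$, $a>0$, which maps $(v,w)$ to $(v/a^2,w/a)$, and by~$I_t$.
In Table~2 the sign of~$w$ is fixed by $x\mapsto-x$.
By Lemma~\ref{LemInv}, the rows are distinguished by whether $V$ is quadratic, by~$d$ and by the sign of~$v$.
\end{proof}

\subsection{Power nonlinearity}

Put $D^\gamma(\tau)=D(\tau)-\gamma^{-1}\tau_tI$. The special cases all come from the potentials
\begin{equation}\label{Family}
V=cx^{-2}+vx^2+iw,\qquad c\in\mathbb C,\quad v,w\in\mathbb R.
\end{equation}
We call such a potential \emph{exceptional} if $w^2=16\gamma'^{\,2}v$.

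\begin{theorem}\label{ThmPower}
An equation from~$\mathscr P_\gamma$, $\gamma\ne0$, has a Lie symmetry extension iff
it is equivalent to an equation from~$\mathscr P_\gamma$ with a potential from Table~3.
The listed algebras are maximal, and different rows are inequivalent.
\end{theorem}

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
Table 3. Power nonlinearity.\\[1ex]
\begin{tabular}{|r|l|l|}\hline
N&$V$&Extension of $\langle M\rangle$\\ \hline
1&$iW(t)$&$\p_x,\ G(t)$\\
2&$2i(\gamma't+\nu)/(t^2+1)$,\quad $(\gamma',\nu)\ne(0,0)$&$\p_x,\ G(t),\ D^\gamma(t^2+1)$\\
3&$i\nu t^{-1}$,\quad $\nu\ne0,2\gamma'$&$\p_x,\ G(t),\ D^\gamma(t)$\\
4&$i$&$\p_x,\ G(t),\ \p_t$\\
5&$0$&$\p_x,\ G(t),\ \p_t,\ D^\gamma(t)$;\quad also $D^\gamma(t^2)$ if $\gamma=4$\\
6&$V(x)$&$\p_t$\\
7&$(\alpha+i\beta)x^{-2}$,\quad $(\alpha,\beta)\ne(0,0)$&$\p_t,\ D^\gamma(t)$;\quad also $D^\gamma(t^2)$ if $\gamma=4$\\ \hline
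\end{tabular}\\[2ex]
\parbox{140mm}{In row~1, no nonzero polynomial~$\tau$ of degree at most two satisfies $(\tau W)_t=\gamma'\tau_{tt}$.
In row~6, $V$ is not quadratic and does not become exceptional after a shift of~$x$ and addition of a real constant.}
\end{center}

\begin{proof}
Suppose first that $d=0$ on every subdomain.
By Lemma~\ref{LemQuad}, an extension requires a quadratic potential, which we take in the form~\eqref{Normal}.
By~\eqref{TransV}, an increasing local solution of $\{T,t\}=-8v(t)$ transforms it to $iW(t)$.
For $V=iW(t)$, condition~\eqref{C} is equivalent to
\begin{equation}\label{CW}
\tau_{ttt}=\chi_{tt}=\lambda_t=0,\qquad (\tau W)_t=\gamma'\tau_{tt}.
\end{equation}
This gives Case~3.1 together with its maximality condition.

Now let $d>0$. By Lemma~\ref{LemStat} we may assume that $V=V(x)$.
If $V$ is quadratic, Lemma~\ref{LemQuad} reduces it to~\eqref{Family} with $c=0$.
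If $V$ is not quadratic and $d=1$, the same lemma gives $A=\langle M,\p_t\rangle$, as in Case~3.6.
Otherwise $V$ is not quadratic and some $Q\in A$ has $\tau_t(t_0)\ne0$.
A constant shift of~$x$ makes $\chi(t_0)=0$.
Then \eqref{C} at $t=t_0$ reads $xV_x+2V=a_2x^2+a_1x+a_0$ with real $a_2$ and~$a_1$. Hence
\[
V=cx^{-2}+vx^2+ux+w_0+iw,\qquad v,u,w_0,w\in\mathbb R,
\]
and $c\ne0$ because $V$ is not quadratic.
The coefficient of~$x^{-3}$ in~\eqref{C} now gives $\chi\equiv0$, and then the coefficient of~$x$ gives $u=0$.
The transformation with $\Psi=-w_0t$ removes~$w_0$.

It thus remains to consider~\eqref{Family}. For this potential, \eqref{C} is equivalent to
\begin{equation}\label{CF}
c\chi=0,\qquad \chi_{tt}=4v\chi,\qquad \lambda_t=0,\qquad \tau_{ttt}=16v\tau_t,\qquad \gamma'\tau_{tt}=w\tau_t.
\end{equation}
The last two equations imply $16\gamma'^{\,2}v\tau_t=\gamma'^{\,2}\tau_{ttt}=w^2\tau_t$.
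Therefore $d=1$ unless $V$ is exceptional.

The scaling $(c,v,w)\mapsto(c,v/a^2,w/a)$ preserves exceptionality and makes $v\in\{0,1,-1\}$.
By~\eqref{TransV}, a solution of $\{T,t\}=-8v$ transforms~\eqref{Family} to $c\tilde x^{-2}+iW(\tilde t)$,
where $W=(w+\gamma'T_{tt}/T_t)/T_t$. Explicitly,
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{@{}lll}
v=0\colon&T=t,&W=w,\\
v=1\colon&T=\pm e^{\pm4t},\quad&W=(\gamma'\pm w/4)/\tilde t,\\
v=-1\colon\quad&T=\tan2t,&W=2(\gamma'\tilde t+w/4)/(\tilde t^2+1).
\end{array}
\]
In each line, $W$ vanishes identically (for one of the two signs in the second line) iff $V$ is exceptional.

An exceptional potential is therefore equivalent to $cx^{-2}$.
System~\eqref{CF} with $v=w=0$ gives Case~3.5 if $c=0$ and Case~3.7 if $c\ne0$.
In particular, $d\ge2$ for exceptional potentials, which completes the proof of the maximality condition for Case~3.6.

A non-exceptional potential has $d=1$.
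If $c\ne0$, it falls into Case~3.6.
If $c=0$, the three lines give Case~3.4 (after a scaling and possibly~$I_t$),
Case~3.3 with $\nu=\gamma'\pm w/4$, and Case~3.2 with $\nu=w/4$.
Every potential in these rows arises in this way, since the restrictions on~$\nu$ say precisely that $V$ is not exceptional.
The listed operators satisfy~\eqref{CW}, and there are no others because $d=1$.

Finally, we apply Lemma~\ref{LemInv}.
The potential is quadratic exactly in Cases~3.1--3.5.
We have $d=0$ in Case~3.1, $d\ge2$ in Cases~3.5 and~3.7, and $d=1$ in the remaining cases.
Cases~3.2, 3.3 and~3.4 have stationary representatives with $v<0$, $v>0$ and $v=0$, respectively.
Hence different rows are inequivalent.
\end{proof}

\begin{note}
The equivalences between parameter values within a row of Table~3 are now immediate.
By Lemma~\ref{LemInv}, $|w|$ is an invariant of a non-exceptional potential $\pm x^2+iw$, while $I_t$ reverses the sign of~$w$.
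In Case~3.7, comparison of the poles in~\eqref{TransV} gives $\tilde c=c$, while $I_t$ conjugates~$c$.
Thus we may assume that $\nu\ge0$ in Case~3.2, $\nu\ge\gamma'$ in Case~3.3 and $\beta\ge0$ in Case~3.7.
After this, different values of $\nu$ or of $(\alpha,\beta)$ are inequivalent.
\end{note}

\begin{note}
The equivalence in Theorems~\ref{ThmGenLog} and~\ref{ThmPower} also acts on the nonlinearity.
If conjugation of~$f$ is not allowed, for instance because $\sigma_2>0$ has been imposed,
then $i$ should be read as $\pm i$ in Cases~1.3 and~3.4.
These are the only places in the two reductions where $I_t$ is used.
We have kept the normalizations of~\cite{PKE}.
So the constant imaginary terms in Table~1 are not absorbed into~$f$,
and in Table~2 the scaling and~$I_t$ are left free to make $|\sigma|=1$ and $\sigma_2\ge0$.
\end{note}

\begin{note}
Two of our formulas correct misprints in the arXiv text of~\cite{PKE}.
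The condition $\Psi_t=0$ in Theorem~6 there should be $\Theta_t=0$.
The coefficient of~$I$ in $G'(\chi)$ under Table~2 there lacks the factor $e^{-\sigma_2t}$.
\end{note}

\section{Conclusion}

The description of admissible transformations in~$\mathscr V$ rests on two substitutions in~\eqref{Lin} and on the identity~\eqref{Chain}.
The group classification then rests on one alternative.
A symmetry outside the kernel either fixes time, and the potential is quadratic, or moves time, and the potential can be made stationary.
A stationary potential with a further symmetry is either quadratic or reduces to~\eqref{Family},
and for such potentials the classifying condition is solved by comparing coefficients.
The same argument gives explicit conditions under which the algebras in the rows with arbitrary functions are maximal.

\begin{thebibliography}{99}\small\itemsep=0ex

\bibitem{Carles}
Carles R., Critical nonlinear Schr\"odinger equations with and without harmonic potential,
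{\it Math. Models Methods Appl. Sci.} {\bf 12} (2002), 1513--1523.

\bibitem{GW}
Gagnon L. and Winternitz P., Symmetry classes of variable coefficient nonlinear Schr\"odinger equations,
{\it J.~Phys.~A} {\bf 26} (1993), 7061--7076.

\bibitem{KS}
Kingston J.G. and Sophocleous C., On form-preserving point transformations of partial differential equations,
{\it J.~Phys.~A} {\bf 31} (1998), 1597--1619.

\bibitem{KBP}
Kurujyibwami C., Basarab-Horwath P. and Popovych R.O.,
Algebraic method for group classification of (1+1)-dimensional linear Schr\"odinger equations,
{\it Acta Appl. Math.} {\bf 157} (2018), 171--203, arXiv:1607.04118.

\bibitem{KP}
Kurujyibwami C. and Popovych R.O.,
Equivalence groupoids and group classification of multidimensional nonlinear Schr\"odinger equations,
{\it J.~Math. Anal. Appl.} {\bf 491} (2020), 124271, arXiv:2003.02781.

\bibitem{McMillan}
McMillan B.B., Geometry and conservation laws for a class of second-order parabolic equations~I: Geometry, arXiv:1810.00458.

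\bibitem{Niederer}
Niederer U., The maximal kinematical invariance group of the harmonic oscillator,
{\it Helv. Phys. Acta} {\bf 46} (1973), 191--200.

\bibitem{NP}
Nikitin A.G. and Popovych R.O., Group classification of nonlinear Schr\"odinger equations,
{\it Ukrainian Math.~J.} {\bf 53} (2001), 1255--1265, arXiv:math-ph/0301009.

\bibitem{Olver}
Olver P.J., {\it Applications of Lie groups to differential equations}, Springer, New York, 1986.

\bibitem{Ovs}
Ovsiannikov L.V., {\it Group analysis of differential equations}, Academic Press, New York, 1982.

\bibitem{PIE}
Popovych R.O., Ivanova N.M. and Eshraghi H.,
Group classification of (1+1)-dimensional Schr\"odinger equations with potentials and power nonlinearities,
{\it J.~Math. Phys.} {\bf 45} (2004), 3049--3057, arXiv:math-ph/0311039.

\bibitem{PKE}
Popovych R.O., Kunzinger M. and Eshraghi H.,
Admissible transformations and normalized classes of nonlinear Schr\"odinger equations,
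{\it Acta Appl. Math.} {\bf 109} (2010), 315--359, arXiv:math-ph/0611061.

\bibitem{PKI}
Popovych R.O., Kunzinger M. and Ivanova N.M.,
Conservation laws and potential symmetries of linear parabolic equations,
{\it Acta Appl. Math.} {\bf 100} (2008), 113--185, arXiv:0706.0443.

\end{thebibliography}

\end{document}
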